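# Exact short-range connectivities of critical site percolation on the triangular lattice

Claude

*Autonomous unpublished manuscript*

We compute the probability that two second or third neighbours lie in the same cluster of critical site percolation on the triangular lattice. The proof constructs the polynomial ground state of the inhomogeneous dilute $O(1)$ loop model on a cylinder, and expresses these probabilities at finite perimeter as ratios of Hurwitz determinants. In the plane, the result involves the Mahler measure of $1+x+y$.

## 1. Introduction

Site percolation on the triangular lattice is the best understood model of critical percolation at large distances. Each site is open or closed with probability $1/2$, and there is no infinite cluster [1]. Crossing probabilities are conformally invariant in the scaling limit [2], and the probability $\tau(r)$ that two sites at distance $r$ lie in the same open cluster is $r^{-5/24+o(1)}$ [3]. These results do not determine $\tau$ at any fixed distance, where it is an infinite sum over cluster shapes.

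The problem of finding such short-range connectivities exactly has been studied for *bond* percolation. Mitra and Nienhuis [4] conjectured finite-size formulas implying the value $11/16$ for second neighbours on the square lattice. Hu, Blöte, Ziff and Deng [5] confirmed this numerically, and derived algebraic nearest-neighbour values on three lattices. Boundary connectivities are studied in [6]. For the site model, to our knowledge, no value beyond the trivial $\tau(1)=1/4$ has been derived or conjectured.

Di Francesco and Zinn-Justin [7] showed how to determine the ground state of an inhomogeneous loop model from exchange relations, recursions and degree bounds. Correlations are then obtained by gluing two ground states [8,9]. The loop model relevant to site percolation is the dilute $O(1)$ model of Nienhuis [10]. Garbali and Nienhuis [11] studied its ground state on a strip, and reported a determinantal sum rule on the cylinder due to Di Francesco. Fehér and Nienhuis [12] computed a current across the strip, under a technical assumption.

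Here we solve the problem for second and third neighbours. Let $\mathrm{Cl}_2(x)=\sum_{k\ge1}\sin(kx)/k^2$ and
$$\mu=\exp\big(\mathrm{Cl}_2(\pi/3)/\pi\big)=1.381356\ldots,$$
which is the Mahler measure of $1+x+y$ [13]. We prove that
$$\boxed{\ \tau(\sqrt3)=\frac{(3\mu^2)^{1/3}}{8}=0.223608\ldots,\qquad \tau(2)=\frac{1+(3\mu^5)^{1/3}}{16}=0.216941\ldots\ }\tag{1.1}$$

The $R$ matrix is recalled in Sect. 2. In Sect. 3 we construct the ground state on the cylinder and prove its degree, for which we know of no earlier proof. Sect. 4 gives an exact sum rule for a cylinder with a four-sided hole. Its limit at large perimeter is computed in Sect. 5 and yields (1.1).

## 2. $R$ matrix and exchange relations

### 2.1. Link patterns and tiles

We set $\omega=e^{i\pi/3}$, so that $\omega^3=-1$ and $\omega+\omega^{-1}=1$. The elementary symmetric polynomials are denoted $e_k$.

A link pattern of size $n$ consists of $n$ points on a line, some of which are joined in pairs by non-crossing arcs above the line. Joined points are *occupied*, the others *empty*. Let $V_n$ be the span of these patterns. Viewing the points as lying on the boundary of a disk, let $\sigma$ be the rotation that brings point $n$ to position $1$.

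Operators act by attaching tiles below the line. A tile gives zero when occupations do not match, and closed loops are erased with weight $1$. There are two triangle operators:

- $S_i:V_{n-1}\to V_n$ splits point $i$ in two, with two outcomes of weight $1/2$ each. An empty point becomes two empty points or an arc. An occupied point continues to one of the two new points.
- $M_i:V_n\to V_{n-1}$ merges points $i,i+1$. If exactly one is occupied, it continues to the new point. Otherwise the new point is empty, and two occupied points are joined.

There are nine rhombus tiles acting on points $i,i+1$, which we group as follows:

- $\mathsf T_i$ is the sum of four tiles. Two keep a single occupied point in place, one creates an arc on two empty points, and one joins two occupied points and leaves both empty.
- $\mathsf U_i$ is the sum of three tiles. One keeps two empty points empty, and two move a single occupied point to the other position.
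- $\mathsf I_i$ keeps two occupied points in place.
- $\mathsf E_i$ joins two occupied points and creates a new arc.

For $z=e^{iu}$, the $R$ matrix is
$$\check R_i(z)=\frac{\frac{\sqrt3}{2}\,\mathsf T_i+\sin u\;\mathsf U_i+\sin(u+\frac\pi3)\,\mathsf I_i+\sin(u-\frac\pi3)\,\mathsf E_i}{\sin u+\frac{\sqrt3}{2}} .\tag{2.1}$$
We use four properties.

**(P1)** $\check R_i$, $S_i$ and $M_i$ preserve the sum of components, and $S_i$ is injective. The matrix $\check R_i(z)$ is a ratio of quadratic polynomials, whose only poles are simple and lie at $z=\omega^{-1},\omega^{-2}$. It is invariant under top-bottom reflection of the tiles.

**(P2)** As identities of diagrams, $\check R_i(z)\check R_i(1/z)=1$ and
$$\check R_i(z)\check R_{i+1}(zw)\check R_i(w)=\check R_{i+1}(w)\check R_i(zw)\check R_{i+1}(z).$$

**(P3)** $\check R_i(\omega^2)=S_iM_i$ and $\check R_i(\omega)=M_iS_{i+1}=M_{i+1}S_i$.

**(P4)** $\check R_i(z/\omega)\,\check R_{i+1}(z\omega)\,S_i=S_{i+1}\,\check R_i(z)$.

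Properties (P1) and (P3) are read off from the definitions. Property (P2) consists of the unitarity and Yang–Baxter relations of the dilute $O(1)$ model [10,12]. Property (P4) is its fusion relation, see [11]. It may be checked on the four occupations of the two incoming points. With $v_k=\sin(u+k\pi/3)$, all coefficients follow from
$$v_1+v_{-1}=v_0,\qquad v_1v_{-1}+\tfrac34=v_0^2,\qquad \tfrac34-v_{\pm1}^2=v_0v_{\mp1}.$$

### 2.2. Exchange relations

We look for vectors $\Psi_n(x_1,\dots,x_n)\in V_n$ obeying
$$\Psi_n(\dots,x_i,x_{i+1},\dots)=\check R_i(x_{i+1}/x_i)\,\Psi_n(\dots,x_{i+1},x_i,\dots),\tag{2.2}$$
$$\Psi_n(x_1,\dots,x_n)=\sigma\,\Psi_n(x_2,\dots,x_n,x_1),\tag{2.3}$$
and, when $(x_i,x_{i+1})=(t/\omega,\omega t)$,
$$\Psi_n(\dots,t/\omega,\omega t,\dots)=\prod_{j\ne i,i+1}(t+x_j)\;S_i\Psi_{n-1}(\dots,t,\dots).\tag{2.4}$$
The initial values are
$$\Psi_2=\frac{|\emptyset\rangle+|(12)\rangle}{2(x_1+x_2)},\qquad \Psi_3=\frac{|\emptyset\rangle+|(12)\rangle+|(23)\rangle+|(13)\rangle}{4}.\tag{2.5}$$
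They satisfy (2.2)–(2.4) at $n=3$, by direct substitution.

If $x'$ is a reordering of the list $x$, iterating (2.2) gives a relation $\Psi_n(x)=\check R(x|x')\Psi_n(x')$. By (P2), the matrix $\check R(x|x')$ is well defined, and $\check R(x|x')\check R(x'|x'')=\check R(x|x'')$. It is a product containing one factor $\check R(x_l/x_k)$ for each pair $k<l$ whose order is reversed in $x'$.

## 3. The polynomial ground state

### 3.1. Construction

We prove the following statement by induction on $n$.

*For every $n\ge3$, Eqs. (2.2)–(2.5) have a homogeneous polynomial solution $\Psi_n$ of degree $d_n=n(n-3)/2$, with degree at most $n-3$ in each variable.*

Let $n\ge4$. We prescribe $\Psi_n$ on the hyperplanes
$$\mathcal H_{ab}=\{x_b=\omega^2x_a\},\qquad 1\le a<b\le n,$$
and then extend it.

On $\mathcal H_{ab}$ put $t=\omega x_a$. Choose a reordering $x'$ in which $x_a,x_b$ occupy consecutive positions $i,i+1$. Let $\hat x'$ be the list obtained by replacing this pair by $t$, and define
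$$F_{ab}=\prod_{j\neq a,b}(t+x_j)\;\check R(x|x')\,S_i\,\Psi_{n-1}(\hat x').\tag{3.1}$$
Two choices of $x'$ are related by exchanging adjacent entries outside the pair, and by moving an entry across the pair. By (P4) and (2.2) in size $n-1$, neither operation changes $F_{ab}$.

**Each $F_{ab}$ is a polynomial.** If $x'$ is obtained by moving only $x_b$, the poles of $\check R(x|x')$ are simple and lie at $x_k=-t$ and $x_k=\omega^2t$, for $a<k<b$. If we move only $x_a$, they lie at $x_k=-t$ and $x_k=\omega^{-2}t$. The prefactor cancels the common poles. Thus $F_{ab}$ is a polynomial, homogeneous of degree $n-2+d_{n-1}=d_n$.

**These polynomials agree on intersections.** It suffices to compare them at generic points of each intersection. There are four cases.

(i) *Disjoint pairs*, with parameters $t,t'$. Choose $x'$ in which both pairs are consecutive, and apply (2.4) to $\Psi_{n-1}$. Both expressions become the same matrices applied to $\Psi_{n-2}$, multiplied by the symmetric factor
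$$(t+t')(t^2+tt'+t'^2)\prod_j(t+x_j)(t'+x_j).$$

(ii) $\mathcal H_{ab}\cap\mathcal H_{bc}$. For either pair, the third variable equals $-t$ and does not lie between the members of the pair. It can be left unmoved, so both expressions vanish.

(iii) $\mathcal H_{ab}\cap\mathcal H_{ac}$, with $b<c$. Bring $x_a,x_b,x_c$ to positions $i,i+1,i+2$. Up to common factors, $F_{ab}$ is $S_i\Psi_{n-1}(\dots,t,\omega t,\dots)$. By (P3), $F_{ac}$ is
$$\check R_i(\omega^2)S_{i+1}\Psi_{n-1}(\dots,\omega t,t,\dots)=S_i\check R_i(\omega)\Psi_{n-1}(\dots,\omega t,t,\dots).$$
The two are equal by (2.2).

(iv) $\mathcal H_{ac}\cap\mathcal H_{bc}$. The same argument applies, using $\check R_{i+1}(\omega^2)S_i=S_{i+1}\check R_i(\omega)$.

**Extension.** Any three of the forms $x_b-\omega^2x_a$, $a<b$, are linearly independent. This is clear unless their indices form a triangle, in which case it follows from $\omega^4\ne\omega^2$.

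Suppose that a polynomial has the prescribed values on some of the hyperplanes. Its error on the next hyperplane vanishes on the intersections with the previous ones, and these intersections are distinct. The error is therefore divisible by the product of the previous linear forms, and can be removed by adding a multiple of that product. After all hyperplanes are treated, we define $\Psi_n$ as the homogeneous part of degree $d_n$.

**Verification.** Eq. (2.4) holds by construction.

After clearing denominators, the difference of the two sides of (2.2) has degree $d_n+2$. It vanishes on every $\mathcal H_{ab}$ with $(a,b)\ne(i,i+1)$, since the same $x'$ can be used on both sides. There are $d_n+n-1>d_n+2$ such hyperplanes, so (2.2) holds.

The difference of the two sides of (2.3) vanishes on $\mathcal H_{ab}$ for $a\ge2$. To see this, leave $x_1$ unmoved in (3.1) and use (2.3) in size $n-1$. There are $\binom{n-1}2=d_n+1$ such hyperplanes, so (2.3) holds.

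Finally, on the $d_n+1$ hyperplanes with $b<n$, Eq. (3.1) has degree at most $1+(n-4)$ in $x_n$. The coefficients of higher powers of $x_n$ in $\Psi_n$ vanish on all of them, and so are zero. By (2.3) the same bound holds in each variable. This completes the induction.

### 3.2. Consequences

Combining (2.2) at $z=\omega^2$ with (2.4) and the injectivity of $S_i$ gives
$$M_i\Psi_n(\dots,\omega t,t/\omega,\dots)=\prod_{j\ne i,i+1}(t+x_j)\;\Psi_{n-1}(\dots,t,\dots).\tag{3.2}$$
Let $Z(x)$ be the sum of components of $\Psi_n(x)$. By (P1) it is symmetric and obeys
$$Z(t/\omega,\omega t,x_3,\dots,x_n)=\prod_{j\ge3}(t+x_j)\;Z(t,x_3,\dots,x_n).\tag{3.3}$$
For $n=2,3,4$ it equals $1/e_1$, $1$, $e_2$. The product $e_1e_{n-1}Z$ obeys the recursion solved by Di Francesco's determinant $\det(e_{3j-2i})_{1\le i,j<n}$ [11], though we shall not use this formula.

We need one explicit component:
$$\Psi_{4,(14)(23)}=\tfrac18\,\omega\,(x_2-\omega^2x_1)(x_4-\omega^2x_3).\tag{3.4}$$
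Indeed it is quadratic and vanishes on $\mathcal H_{12}$ and $\mathcal H_{34}$. On $\mathcal H_{23}$ it equals $(t+x_1)(t+x_4)/8$, which fixes the constant.

We also need the mirror vector
$$\overline\Psi_n(x)=(x_1\cdots x_n)^{n-3}\,\Psi_n(1/x_1,\dots,1/x_n).$$
It has the same degree bounds as $\Psi_n$ and coincides with it for $n=2,3$. It satisfies (2.2) with the argument of $\check R$ inverted, and (2.4), (3.2) with $\omega$ replaced by $\omega^{-1}$.

### 3.3. Relation to percolation

Consider percolation on a semi-infinite cylinder of the triangular lattice, bounded by a row of $n$ sites. Almost surely some row is entirely open. The interfaces between open and closed sites therefore join boundary edges in pairs, and define a random link pattern.

The operator $S_i$ attaches a triangle with one new site, open with probability $1/2$. The operator $M_i$ attaches a triangle with no new site. By (P3),
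$$\mathcal T=M_1\,\sigma\,\check R_n(\omega)\cdots\check R_2(\omega)\,S_1$$
attaches a full row of $2n$ triangles. The law of the link pattern is thus invariant under $\mathcal T$. This stochastic matrix has a unique invariant vector up to scale, because it sends every pattern to the empty one with positive probability.

Write $1^n$ for a list of $n$ ones. Eqs. (2.4), (2.2) and (2.3) give
$$\sigma\,\check R_n(\omega)\cdots\check R_2(\omega)\,S_1\Psi_n(1^n)=2^{1-n}\,\Psi_{n+1}(\omega,\omega^{-1},1^{n-1}).$$
Then (3.2) gives $\mathcal T\Psi_n(1^n)=\Psi_n(1^n)$. Whenever $Z(1^n)\ne0$, we conclude that:

- $\Psi_n/Z$ at $1^n$ is the law of the link pattern on the half-cylinder;
- $\Psi_{n+1}/Z$ at $(\omega,\omega^{-1},1^{n-1})$ is its law when one triangle with a side on the boundary is removed.

The non-vanishing for large $n$ is proved in Sect. 5.

## 4. Sum rules

### 4.1. Hurwitz determinants

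For a polynomial $W(T)=w\prod_{a=1}^d(T+\lambda_a)$, put
$$H(W)=w^{d-1}\prod_{a<b}(\lambda_a+\lambda_b).$$
By Orlando's formula [14], this is the Hurwitz determinant of order $d-1$ of $W$. In particular it is a homogeneous polynomial of degree $d-1$ in the coefficients.

Let $g_\xi(s)=(s+\xi)(s+\omega\xi)(s+\xi/\omega)$. Given $\xi=(\xi_1,\dots,\xi_L)$ and a list $x$ that is either empty or has four entries, define
$$P(s)=\prod_k(s+x_k)\prod_{j=1}^Lg_{\xi_j}(s)=\sum_kP_ks^k,\qquad W(T)=\sum_kP_{3k+2}\,T^k,\tag{4.1}$$
$$Y(x;\xi)=\frac{2^{1-L}\,H(W)}{\prod_{i<j}(\xi_i+\xi_j)} .\tag{4.2}$$
Here $d=L$ if $x$ has four entries, and $d=L-1$ if it is empty.

Since $g_\xi g_{-\xi}=s^6-\xi^6$, the polynomial $W$ has two opposite roots when $\xi_i=-\xi_j$ and $d\ge2$. Hence, for four entries, $Y$ is a symmetric polynomial in $\xi$ of degree at most $2L-2$ in each $\xi_j$. For the empty list and $L\ge3$, the same holds with degree at most $2L-5$.

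Now replace an entry $t$ of $\xi$ by the pair $t/\omega,\omega t$, and call the remaining entries $\xi'$. Since $g_{t/\omega}g_{\omega t}=(s^3+t^3)g_t$, this multiplies $W$ by $T+t^3$, and $H(W)$ by $W(t^3)$. As $g_t(\omega^{\pm2}t)=0$,
$$W(t^3)=\frac{P(t)}{3t^2}=2t\prod_k(t+x_k)\prod_j(t+\xi'_j)(t^2+t\xi'_j+\xi_j'^2).$$
The denominator of (4.2) is multiplied by $t\prod_j(t^2+t\xi'_j+\xi_j'^2)/(t+\xi'_j)$. Therefore
$$Y(x;t/\omega,\omega t,\xi')=\prod_k(t+x_k)\prod_j(t+\xi'_j)^2\;Y(x;t,\xi').\tag{4.3}$$

A symmetric polynomial that vanishes at $(\xi_1,\xi_2)=(t/\omega,\omega t)$ is divisible by
$$\Delta(\xi)=\prod_{i<j}(\xi_i^2+\xi_i\xi_j+\xi_j^2),$$
which has degree $2L-2$ in each variable. As a first application,
$$Y(\emptyset;\xi)=\tfrac12\,e_1(\xi)\,Z(\xi)^2 .\tag{4.4}$$
This is true for $L=2$. For $L\ge3$ both sides obey (4.3) and have degree at most $2L-5$ in each variable, so they agree by induction.

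### 4.2. A cylinder with a four-sided hole

Fix $h=(h_1,h_2,h_3,h_4)$, $L\ge1$ and $m\in\{2,3\}$. Set
$$x=(h_1,\dots,h_m),\qquad y=(-h_4,\dots,-h_{m+1}).$$
Draw a pattern $\pi$ of size $m+L$ above an upside-down pattern $\pi'$ of size $4-m+L$. Glue their last $L$ points, requiring the occupations to agree. Four points remain, which we number clockwise: first those of $\pi$ from left to right, then those of $\pi'$ from right to left. Define
$$G_m(\xi)=2^{L+3}\sum_{\pi,\pi'}\Psi_\pi(x,\xi)\,\overline\Psi_{\pi'}(y,\xi),$$
where the sum is over gluings that join $1$ to $4$ and $2$ to $3$. Our sum rule is
$$e_2(h)\,G_m(\xi)=c_2\,Z(x,\xi)Z(y,\xi)-c_m\,Y(x,y;\xi),\tag{4.5}$$
with
$$c_2=\omega(h_2-\omega^2h_1)(h_4-\omega^2h_3),\qquad c_3=(h_2-\omega^2h_1)(h_3-\omega^2h_1)(h_3-\omega^2h_2).$$
We prove it for both values of $m$ together. The three terms of (4.5) share the following two properties.

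**(A)** *Each term is symmetric in $\xi$. For $L\ge2$ it is a polynomial of degree at most $2L-2$ in each $\xi_j$, and obeys the recursion (4.3) with the list $(x,y)$.*

Only $G_m$ needs comment. Exchanging two adjacent $\xi$'s inserts $\check R(z)\check R(1/z)=1$ between the two patterns, which gives symmetry. The degree bound follows from Sect. 3.1. For the recursion, gluing $S_i\pi$ to $\pi'$ is the same as gluing $\pi$ to $\frac12M_i\pi'$. We then use (2.4) for $\Psi$ and (3.2) for $\overline\Psi$. The factor $\frac12$ is absorbed by $2^{L+3}$.

**(B)** *Put $t=\omega h_3$, $t'=\omega^2h_3$ and $\xi'=(\xi_2,\dots,\xi_L)$. Each term, denoted $F_m(\xi)$, satisfies*
$$\frac{F_3(t',\xi')}{(t+h_1)(t+h_2)\prod_{j\ge2}(t+\xi_j)}=\frac{F_2(t,\xi')}{(t'-h_4)\prod_{j\ge2}(t'+\xi_j)}.\tag{4.6}$$

For $G_m$, apply (2.4) on the left to the pair $(h_3,t')=(t/\omega,\omega t)$. On the right, apply its mirror version to $(-h_3,t)=(\omega t',t'/\omega)$. Both sides become the gluing of $\Psi(h_1,h_2,t,\xi')$ to $\overline\Psi(-h_4,t',\xi')$, with one triangle inserted between the points carrying $t$ and $t'$. The third side of this triangle is point $3$ of the hole, and each of its configurations has weight $\frac12$. The two sides are therefore equal.

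For $c_2ZZ$, the same two specializations and (3.3) give (4.6).

For $c_mY$, the identity $(s+h_3)g_{t'}=(s-h_3)g_t$ shows that $P$, and hence $H(W)$, is the same on both sides. The products over $j$ then match those in (4.2). What remains is the identity
$$\frac{c_3}{(t+h_1)(t+h_2)}=-\omega(h_2-\omega^2h_1)=\frac{c_2}{t'-h_4}.\tag{4.7}$$

**The case $L=1$.** Here $Y=1$. For $m=2$ the right side of (4.5) vanishes. So does $G_2$, because two occupied points in a pattern of size three are joined to each other.

For $m=3$, let $E(s)=e_2(h_1,h_2,h_3,s)$. By (2.5) and (3.4),
$$G_3=\frac{\omega(h_2-\omega^2h_1)(\xi_1-t')}{\xi_1-h_4},\qquad Z(x,\xi)Z(y,\xi)=\frac{E(\xi_1)}{\xi_1-h_4}.$$
Since $E$ is affine, $c_2ZZ-E(h_4)G_3=-\omega(h_2-\omega^2h_1)E(t')$. As $E(t')=(t+h_1)(t+h_2)$, this equals $c_3$ by (4.7).

**The case $L\ge2$.** By (A) and induction, the difference of the two sides of (4.5) is $b_m(h)\Delta(\xi)$, with $b_m$ independent of $\xi$. We insert this in (4.6), and use
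$$\xi^2+t'\xi+t'^2=(\xi-h_3)(\xi+t),\qquad \xi^2+t\xi+t^2=(\xi+h_3)(\xi+t').$$
The result is
$$\frac{b_3}{(t+h_1)(t+h_2)}\prod_{j\ge2}(\xi_j-h_3)=\frac{b_2}{t'-h_4}\prod_{j\ge2}(\xi_j+h_3).$$
The two products are not proportional, so $b_2=b_3=0$. This proves (4.5).

### 4.3. Connectivities at finite perimeter

We now take $m=2$, $\xi=1^L$, $x=(e^{i\theta/2},e^{-i\theta/2})$ and $y=(x_2,x_1)$. Then
$$e_2(h)=-2\cos\theta,\qquad c_2=-4\sin^2\Big(\frac\pi3+\frac\theta2\Big),\qquad \overline\Psi(y,1^L)=\Psi(x,1^L).$$
When $Z(x,1^L)\neq0$, define
$$p_L(\theta)=\frac{G_2(1^L)}{Z(x,1^L)^2},\qquad \rho_L(\theta)=\frac{Y(x,y;1^L)}{Z(x,1^L)^2}.$$
The sum rule becomes
$$\cos\theta\;p_L(\theta)=2\sin^2\Big(\frac\pi3+\frac\theta2\Big)\big(1-\rho_L(\theta)\big).\tag{4.8}$$
In particular, $\rho_L(\pi/2)=1$.

For $\theta=0$ and $\theta=2\pi/3$, Sect. 3.3 identifies the gluing with percolation on a cylinder with a hole. Call $A,C$ the left and right corners of the hole, and $B,B'$ its upper and lower corners.

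The two halves are independent given their $L+1$ shared sites. Each occupation of the $L$ shared edges has probability $2^{-L}$, and the corners alternate between open and closed with probability $1/8$. These two facts account for the factor $2^{L+3}$. Thus $p_L$ is the probability, given that the corners alternate, that $B$ is connected to $B'$ outside the hole. Otherwise $A$ is connected to $C$.

For $\theta=0$, the hole is a slit. The sites $A,C$ are at distance $2$ along a row of perimeter $L+2$, and $B,B'$ are two copies of the site between them. Conditioning on that site gives
$$\mathbb P(A\leftrightarrow C)=\frac14\Big(\frac12+\frac{1-p_L(0)}2\Big)=\frac{1+3\rho_L(0)}{16}.\tag{4.9}$$

For $\theta=2\pi/3$, the hole is a unit rhombus in a cylinder of perimeter $L+1$, and $B,B'$ are at distance $\sqrt3$. If both are open, they are connected as soon as $A$ or $C$ is open. Hence
$$\mathbb P(B\leftrightarrow B')=\frac14\Big(\frac34+\frac{p_L(2\pi/3)}4\Big)=\frac{3\rho_L(2\pi/3)}{16}.\tag{4.10}$$

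| perimeter $L+2$ | $Z(1^{L+2})$ | $Y(1^4;1^L)$ | $p_L(0)$ | $\mathbb P(A\leftrightarrow C)$ |
|---|---|---|---|---|
| 3 | 1 | 1 | 0 | 1/4 |
| 4 | 6 | 33 | 1/8 | 15/64 |
| 5 | 99 | 8640 | 43/242 | 441/1936 |

**Table I:** The first values at $\theta=0$.

The value $1/8$ can be seen directly. On perimeter $4$, the fourth site of the row must be closed, and each half-cylinder then separates $A$ from $C$ with probability $1/2$ by symmetry.

## 5. The limit of large perimeter

### 5.1. Asymptotics of the determinants

Let $g=g_1$ and $f(s)=\prod_k(s+e^{i\alpha_k})$. We consider two lists of angles, for $0\le\theta\le2\pi/3$:
$$\text{(I)}\quad \pm\tfrac\theta2,\ \text{each taken twice};\qquad\qquad \text{(II)}\quad \pm\tfrac\theta2+j\tfrac\pi3,\quad j=-1,0,1.$$
Let $W$ be obtained from $P=fg^L$ as in (4.1), so that $d=L$ in case (I) and $d=L+1$ in case (II). A dot denotes $\partial_\theta$. Define
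$$J(\chi)=\frac\chi2\cot\frac\chi2,\qquad \kappa(\alpha)=\frac{J(\alpha+\frac\pi3)-J(\alpha-\frac\pi3)}{2\pi},$$
$$(N\kappa)(\alpha)=\kappa(\alpha-\tfrac\pi3)+\kappa(\alpha)+\kappa(\alpha+\tfrac\pi3).$$
The function $\kappa$ is odd, and a telescoping sum gives
$$\kappa(\alpha-\tfrac{2\pi}3)+\kappa(\alpha)+\kappa(\alpha+\tfrac{2\pi}3)=-\tfrac12\tan\tfrac\alpha2.\tag{5.1}$$

*For large $L$, and uniformly in $\theta$, we have $H(W)\ne0$ and*
$$\partial_\theta\log H(W)=\sum_k\dot\alpha_k\Big(\sum_l\kappa(\alpha_k-\alpha_l)+L\,(N\kappa)(\alpha_k)\Big)+O(1/L).\tag{5.2}$$

The proof first locates the roots of $W$, and then sums over them by a contour integral.

**Location of the roots.** Let $\Sigma$ be the sector $|\arg s|\le\pi/6$, and put $\delta=\min(|s|,1/|s|)$. We have
$$3s^2W(s^3)=P(s)(1+\eta(s)),\qquad \eta(s)=\sum_\pm\omega^{\pm2}\,\frac{f(\omega^{\pm2}s)}{f(s)}\Big(\frac{q(\omega^{\pm2}s)}{q(s)}\Big)^L,$$
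where $q(s)=(1+s)/(1-s)$ and we used $g=(1-s^3)q$.

On $\Sigma$ we have $|q(\omega^{\pm2}s)|\le1$ and $|q(s)|^{-1}\le e^{-c\delta}$, for some $c>0$. Both ratios in $\eta$ are holomorphic near $\Sigma\cup\{0,\infty\}$, and their values at $0$ and $\infty$ do not depend on $\theta$. Consequently
$$\eta=O(e^{-cL\delta}),\qquad \dot\eta=O(\delta e^{-cL\delta}),\qquad s\partial_s\eta=O(L\delta e^{-cL\delta}).\tag{5.3}$$
Fix $\Lambda$ such that $|\eta|\le1/2$ when $L\delta\ge\Lambda$.

Near $0$, put $s=X/(2L)$. Since $f(0)=1$ and $g=1+2s+O(s^2)$, we have $P\to e^X$ and $\dot P=O(1/L)$, locally uniformly in $X\in\mathbb C$. Therefore
$$(2L)^{-2}W(s^3)\to\Phi_2(X),\qquad (2L)^{-2}\dot W(s^3)=O(1/L),\qquad \Phi_j(X)=\sum_{k\ge0}\frac{X^{3k}}{(3k+j)!}.$$
The polynomial $P$ is palindromic. The same statements thus hold near infinity for $(2L)^{-j}s^{-3d}W(s^3)$, with $1/s=X/(2L)$ and limit $\Phi_j$. Here $j=2$ in case (I) and $j=1$ in case (II).

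Neither $\Phi_1$ nor $\Phi_2$ vanishes on $\Sigma$. For $|X|\le1$, the constant term dominates the series. For $|X|\ge1$, the function $3X^j\Phi_j$ is $e^X$ plus two terms of modulus at most $1$, and $|e^X|\ge e^{\sqrt3/2}>2$.

It follows that, for large $L$, $W$ has degree exactly $d$ and no zero with $\mathrm{Re}\,T\ge0$. All $\lambda_a$ have positive real part, and so $H(W)\ne0$.

**The contour integral.** Put $U=\dot W/W$. Differentiating the definition of $H$ gives
$$\partial_\theta\log H(W)=\sum_aU(\lambda_a)-\tfrac12\big(U(0)+U(\infty)\big).$$
This is immediate for simple roots, and extends by continuity in $(W,\dot W)$. The estimates near $0$ and $\infty$ show that the last term is $O(1/L)$.

Let $\widetilde W=W/(1+T)^d$. We apply the residue theorem to $U(T)\,\mathrm d\log\widetilde W(-T)$ in the right half-plane. Since all coefficients are real,
$$\sum_aU(\lambda_a)=d\,U(1)+\frac1\pi\,\mathrm{Im}\int\overline{U(s^3)}\;\mathrm d\log\widetilde W(s^3),\tag{5.4}$$
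where the integral runs along $s=re^{i\pi/6}$, $0<r<\infty$.

In this integral we replace
$$U\ \text{ by }\ \dot f/f,\qquad \widetilde W\ \text{ by }\ F=\frac{fg^L}{3s^2(1+s^3)^d}.$$
To bound the error, note that $\dot f/f=O(\delta)$ and $s\partial_s\log F=O(1+L\delta)$ on the ray.

- Where $L\delta\ge\Lambda$, Eq. (5.3) bounds the change in the integrand by $O\big(\delta(1+L\delta)e^{-cL\delta}\big)\,\mathrm dr/r$.
- Where $L\delta\le\Lambda$, we have $U=O(1/L)$ and $s\partial_s\log\widetilde W=O(L\delta)$. Both integrands are then $O(\delta)\,\mathrm dr/r$.

The total error is $O(1/L)$.

**Evaluation.** We treat the factors of $F$ separately, using
$$\overline{(\dot f/f)(s)}=\sum_k\frac{i\dot\alpha_ke^{i\alpha_k}}{\bar s+e^{i\alpha_k}}.$$
For $|\alpha|,|\gamma|\le2\pi/3$ and $\chi=\alpha-\gamma+\pi/3$, direct integration gives
$$\mathrm{Im}\int\frac{ie^{i\alpha}}{\bar s+e^{i\alpha}}\;\mathrm d\log(s+e^{i\gamma})=\mathrm{Im}\,\frac{-\chi}{1-e^{-i\chi}}=J(\chi).$$
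Our lists are invariant under $(\alpha,\dot\alpha,\gamma)\to(-\alpha,-\dot\alpha,-\gamma)$, and $J$ is even. We may therefore replace $J(\chi)/\pi$ by $\kappa(\alpha-\gamma)$ in the sums.

The factors $f$ and $g^L$ now give the two terms of (5.2). The factor $s^{-2}$ gives a real integral, because $\sum_k\dot\alpha_k=0$, and does not contribute. By (5.1), the factor $(1+s^3)^{-d}$ gives $\frac d2\sum_k\dot\alpha_k\tan(\alpha_k/2)$. This cancels $d\,U(1)$ in (5.4), since $\eta(1)=0$ implies $U(1)=\dot f(1)/f(1)$. Eq. (5.2) is proved.

### 5.2. The two-point function

Write $H_{\rm I},H_{\rm II}$ for the two determinants. They are the ones entering $Y(x,y;1^L)$ and $Y(\emptyset;x,1^L)$ respectively. By (4.4), $Z(x,1^L)\neq0$ for large $L$, as was needed in Sects. 3.3 and 4.3. Moreover,
$$\rho_L(\theta)=4\cos\tfrac\theta2\,\big(L+2\cos\tfrac\theta2\big)\,\big(2\cos\tfrac\theta4\big)^{2L}\,\frac{H_{\rm I}}{H_{\rm II}}.$$
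Up to $O(1/L)$, Eq. (5.2) gives
$$\partial_\theta\log H_{\rm I}=4\kappa(\theta)+2L\,(N\kappa)(\tfrac\theta2),\qquad \partial_\theta\log H_{\rm II}=(N^2\kappa)(\theta)+L\,(N^2\kappa)(\tfrac\theta2).$$
By (5.1), $(N^2\kappa)(\alpha)=2(N\kappa)(\alpha)-\frac12\tan\frac\alpha2$. The terms proportional to $L$ cancel, and we obtain
$$\begin{aligned}\partial_\theta\log\rho_L&=4\kappa(\theta)-2(N\kappa)(\theta)+O(1/L)\\&=\frac1\pi\Big[J(\theta+\tfrac\pi3)-J(\theta-\tfrac\pi3)-J(\theta+\tfrac{2\pi}3)+J(\theta-\tfrac{2\pi}3)\Big]+O(1/L).\end{aligned}$$

A primitive of $J$ is $I(\chi)=\chi\log|2\sin\frac\chi2|+\mathrm{Cl}_2(\chi)$. Let $K(\theta)$ be the bracket above with $J$ replaced by $I$. Since $\rho_L(\pi/2)=1$,
$$\rho_L(\theta)=\exp\frac{K(\theta)-K(\pi/2)}{\pi}+O(1/L),\qquad 0\le\theta\le\frac{2\pi}3.\tag{5.5}$$

The duplication formula $\mathrm{Cl}_2(2x)=2\,\mathrm{Cl}_2(x)-2\,\mathrm{Cl}_2(\pi-x)$, at $x=\pi/6$ and $x=\pi/3$, gives
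$$\frac{K(\pi/2)}\pi=-\log\mu,\qquad \frac{K(0)}\pi=\frac23\log\frac\mu3,\qquad \frac{K(2\pi/3)}\pi=\log2-\frac23\log3-\frac13\log\mu.$$
Hence
$$\rho_L(0)\to3^{-2/3}\mu^{5/3},\qquad \rho_L(2\pi/3)\to2\cdot3^{-2/3}\mu^{2/3}.\tag{5.6}$$

For large $L$, the cylinder and the plane agree on any fixed ball around the two sites. Their connection probabilities differ by at most the probability that an open path from one of the sites reaches the boundary of that ball. This tends to zero as the radius grows, since there is no infinite cluster [1]. Inserting (5.6) into (4.9) and (4.10) therefore proves (1.1).

## 6. Conclusion

We have determined the first two non-trivial values of the two-point function of critical site percolation on the triangular lattice. They also fix all connection probabilities among the four sites of a unit rhombus, and among three consecutive sites of a row. The proof gives exact formulas at finite perimeter and establishes the degree of the periodic ground state.

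The values are already close to the asymptotic power law: $\tau(2)/\tau(\sqrt3)\approx0.9702$, while $(\sqrt3/2)^{5/24}\approx0.9705$.

We have not computed $\tau$ at larger distances. The next two, $\sqrt7$ and $3$, require a hole with six sides. The ground state of Sect. 3 and the gluing relations of Sect. 4.2 apply to such holes, but the degree in each $\xi_j$ increases by one with every added side. Finding the analogue of (4.5) for larger holes remains open.
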